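# Painlevé systems of least order for all affine root systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every affine root system, twisted or not, we determine the least order of a non-degenerate, non-trivial Hamiltonian system on which the affine Weyl group acts by Bäcklund transformations of the universal Noumi–Yamada form. The minimum is always attained by a polynomial Hamiltonian system with the Painlevé property. It equals 6, 12 and 12 for $E_6^{(1)}$, $E_7^{(1)}$ and $E_8^{(1)}$. For $A_l^{(1)}$ $(l\ge2)$, $D_l^{(1)}$, $E_6^{(1)}$ and $E_8^{(1)}$ the system of least order is unique. The lower bounds follow from a classification theorem that assumes no Lax pair and no bound on the degree of the Hamiltonian.

## 1. Introduction

The affine Weyl group symmetries of $P_{II}$, $P_{IV}$, $P_V$ and $P_{VI}$ are instances of one formula, which Noumi and Yamada extended to all root systems [NY2]. This led to the problem of finding, for each affine root system, a differential system with the corresponding symmetry [S1, Problem 1.1].

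Noumi and Yamada found systems of order $2\lfloor l/2\rfloor$ for $A_l^{(1)}$ [NY1]. Sasano found systems of order $2\lceil l/2\rceil-2$ for $D_l^{(1)}$ [S1, S2], and Fuji and Suzuki found one of order 6 for $E_6^{(1)}$ [FS2]. Liu, Wu and Zhang treated all types by means of the principal Drinfeld–Sokolov hierarchies [LWZ]. That construction is far from economical: for $E_8^{(1)}$, Theorem 3.1 below shows that the first non-trivial system attached to the principal Heisenberg subalgebra has order at least 48. To single out the analogues of the Painlevé equations, one needs a sharper question.

**Problem 1.1.** *For each affine root system, find the least order of a system with this symmetry, and find a system of that order.*

We solve this problem under the hypothesis that the Weyl group has no invariant function on the phase space. To our knowledge, no general lower bound was known, and the systems of order 12 for $E_7^{(1)}$ and $E_8^{(1)}$ are new.

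The gauge interpretation of the Bäcklund transformations comes from [NY2]. Our model systems are similarity reductions in the manner of [FS1, FS2], for the Heisenberg subalgebras of [KP]. For homogeneous irregular types, the corresponding moduli of connections are studied in [BBMY, JY]. The least irregularity of a formal connection was found in [KS], and Section 8 solves the analogous problem for elliptic connections that admit a deformation. The main new step is the converse construction, which recovers the Lax pair and the whole system from the symmetry.

The results are stated in Sections 2 and 3. Section 4 derives a Lax pair from the symmetry, and Sections 5–8 contain the remaining proofs.

## 2. Main results

Let $A=(a_{ij})_{i,j=0}^l$ be an affine Cartan matrix, labelled as in [K], with Weyl group $W$ and dual marks $a_i^\vee$. Let $k$ be an algebraic closure of $\mathbb C(t)$, and put
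$$F=k(q_1,\dots,q_n,p_1,\dots,p_n),\qquad K=F(\lambda_0,\dots,\lambda_l),\qquad \sum a_i^\vee\lambda_i=1,$$
with the canonical bracket $\{p_i,q_j\}=\delta_{ij}$.

Suppose that nonzero elements $\varphi_0,\dots,\varphi_l\in F$ satisfy the Serre relations $\{\varphi_i,\cdot\}^{1-a_{ij}}\varphi_j=0$ for $i\ne j$, and that together with their iterated brackets they generate $F$ over $k$. By [NY2, Theorem 1.1], $W$ acts on $K$ by the canonical transformations
$$s_i(\lambda_j)=\lambda_j-a_{ji}\lambda_i,\qquad s_i(g)=\exp\Big(\frac{\lambda_i}{\varphi_i}\{\varphi_i,\cdot\}\Big)g\quad(g\in F).\tag{2.1}$$

**Definition.** A *system of type $A$ and order $2n$* consists of such $\varphi_i$ and a derivation $D=\partial_t+\{H,\cdot\}$, with $H\in K$, that commutes with $W$. The system is

- *non-degenerate* if $K^W=k$;
- *trivial* if $K$ contains $2n$ first integrals algebraically independent over $k(\lambda)$, so that the general solution is algebraic;
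- *nilpotent* if the $\varphi_i$ generate a nilpotent Lie algebra.

Two systems are *equivalent* if a $k(\lambda)$-isomorphism of their fields preserves the bracket, $D$ and the $s_i$, up to an automorphism of the Dynkin diagram. The *Painlevé property* means that all solutions continue meromorphically along all paths avoiding a fixed finite set of values of $t$.

Any element of $K^W$ can be added to $H$ without breaking the symmetry. Non-degeneracy is therefore necessary if the symmetry is to determine the equation.

Define $\operatorname{ord}(A)$ by the following tables.

| $A$ | $\operatorname{ord}(A)$ |
|---|---|
| $A_1^{(1)}$ | $2$ |
| $A_l^{(1)}$ $(l\ge2)$ | $2\lfloor l/2\rfloor$ |
| $B_l^{(1)}$ $(l\ge3)$, $C_l^{(1)}$ $(l\ge2)$ | $2\lceil l/2\rceil$ |
| $D_l^{(1)}$ $(l\ge4)$ | $2\lceil l/2\rceil-2$ |
| $A_{2l-1}^{(2)}$ $(l\ge2)$ | $2\lfloor l/2\rfloor$ |
| $A_{2l}^{(2)}$ $(l\ge1)$ | $2\lfloor l/2\rfloor+2$ |
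| $D_{l+1}^{(2)}$ $(l\ge3)$ | $2\lceil l/2\rceil+2$ |

| $A$ | $E_6^{(1)}$ | $E_7^{(1)}$ | $E_8^{(1)}$ | $F_4^{(1)}$ | $G_2^{(1)}$ | $E_6^{(2)}$ | $D_4^{(3)}$ |
|---|---|---|---|---|---|---|---|
| $\operatorname{ord}(A)$ | 6 | 12 | 12 | 4 | 4 | 6 | 2 |

Since $D_3^{(2)}=A_3^{(2)}$, all affine types occur.

**Theorem 2.1.**

1. *Every non-degenerate, non-trivial system of type $A$ has order at least $\operatorname{ord}(A)$.*
2. *There is such a system of order exactly $\operatorname{ord}(A)$ which has the Painlevé property, and for which $H$ and the $\varphi_i$ are polynomials in $q,p$.*
3. *For $A_l^{(1)}$ $(l\ge2)$, $D_l^{(1)}$, $E_6^{(1)}$ and $E_8^{(1)}$, the non-degenerate, non-trivial system of order $\operatorname{ord}(A)$ is unique up to equivalence and an algebraic change of $t$.*

**Corollary 2.2.** *Sasano's coupled Painlevé V system [S1] is, in this sense, the only non-degenerate, non-trivial four-dimensional system of type $D_5^{(1)}$.*

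The theorem concerns symmetry of the form (2.1). Some generators of the $B_4^{(1)}$ and $D_4^{(2)}$ systems of [S1] have a different form, and we make no claim about such realizations. Our types are those of the Serre relations. Some authors label systems by the transposed matrix.

## 3. The systems $P(Q)$

Let $A$ be of type $X_r^{(\kappa)}$. Let $\mathfrak g$ be the simple Lie algebra of type $X_r$, with Cartan subalgebra $\mathfrak t$, roots $\Phi$, Weyl group $W_0$, dual Coxeter number $h^\vee$, and a diagram automorphism $\theta$ of order $\kappa$. Put $\sigma(z^\nu)=e^{2\pi i\nu}z^\nu$. Over any field containing $\mathbb C$ we have the loop algebra
$$\mathcal L=\{x\in\mathfrak g((z^{-1/\kappa})):\sigma x=\theta x\}=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+ .$$
Here $\mathfrak n_-$ is generated by the Chevalley generators $f_i$, and $\mathfrak n_+$ is the completion of the algebra $\mathfrak n$ generated by the $e_i$. The elements $h_i=[e_i,f_i]$ span $\mathfrak h$, which has dimension $l$. Put $\mathfrak b_\pm=\mathfrak h\oplus\mathfrak n_\pm$ and $N_+=\exp\mathfrak n_+$. We write $x_\pm$ for the components of $x$ in $\mathfrak n_\pm$, and $x_{\mathfrak b}=x-x_+$.

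The constant term of a multiple of the Killing form is an invariant form $(\ ,\ )$ on $\mathcal L$. It satisfies $\mathfrak b_\pm^\perp=\mathfrak n_\pm$ and identifies $\mathfrak n_-$ with the continuous dual of $\mathfrak n_+$.

Let $\vartheta=z\,d/dz$. Elements of $\vartheta+\mathcal L$ are connections, and $g\cdot L$ denotes a gauge transform. The affine roots are affine functions on $\mathfrak a=\vartheta+\mathfrak h$, and the imaginary roots are nonzero constants. We set $\lambda_i=(e_i,f_i)\alpha_i$ and scale the form so that $\sum a_i^\vee\lambda_i=1$. The parameters then form a point $\alpha\in\mathfrak a$. For $c\in\mathfrak h$, the symbol $\alpha_i(c)$ refers to the linear part of $\alpha_i$.

A finite sum $Q=\sum_{\nu\in\mathbb Q_{>0}}v_\nu z^\nu$ with $v_\nu\in\mathfrak t\otimes k$ is *elliptic* if $\beta(Q)\neq0$ for all $\beta\in\Phi$, and $\sigma Q=wQ$ for some $w\in W_0\theta$ with no nonzero fixed vector. Put
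$$\operatorname{Irr}(Q)=\sum_{\beta\in\Phi}\deg_z\beta(Q).$$

Lift $w$ to an automorphism $\gamma$ of $\mathfrak g$ of finite order. By [K, §§8.5–8.6], the algebra of Puiseux series satisfying $\sigma x=\gamma x$ can be identified with $\mathcal L$ so that $\vartheta$ becomes an element $d\in\mathfrak a$ with all $\alpha_i(d)\le0$. In the grading by $\operatorname{ad}d$ we have
$$\mathcal L_{<0}\subset\mathfrak n_+\subset\mathfrak b_+\subset\mathcal L_{\le0}.$$
The $\mathfrak t$-valued series become a graded Cartan subalgebra $\mathfrak c$ with $\mathfrak c_0=0$, and $Q\in\mathfrak c_{>0}\subset\mathfrak n_-$. Let $O_Q\subset\mathfrak n_-$ be the coadjoint $N_+$-orbit of $Q$. Define $Y\in\mathfrak c_{>0}$ by $[Y,d]=\partial_tQ$.

**Theorem 3.1.** *Let $Q$ be elliptic. Every $L=\alpha+f\in\mathfrak a+O_Q$ equals $u\cdot(d+Q)$ for a unique $u\in N_+$. The equation*
$$DL=[M,L],\qquad M=(u\cdot Y)_{\mathfrak b},\tag{3.1}$$
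*with $\varphi_i=(f,e_i)$, is a non-degenerate nilpotent system $P(Q)$ of type $A$ and order $\operatorname{Irr}(Q)-l$. It is a polynomial Hamiltonian system with polynomial $\varphi_i$, and it has the Painlevé property.*

**Theorem 3.2.** *Every non-degenerate nilpotent system is equivalent to some $P(Q)$. Every system of order less than $2h^\vee-2$ is nilpotent.*

Call $Q$ *rigid* if $Q=c\,vz^\nu$ with $c\in k$ and $v\in\mathfrak t$.

**Theorem 3.3.**

1. *If $Q$ is rigid, then $P(Q)$ is trivial.*
2. *Let $Q=Q_1+tQ_2$ be elliptic, where the monomials $Q_j=v_jz^{\nu_j}$, $v_j\in\mathfrak t$, are linearly independent. If $\nu_1,\nu_2\le1/\kappa$, or if $A=A_1^{(1)}$, then $P(Q)$ is non-trivial.*

**The system of type $E_8^{(1)}$.** Grade $\mathfrak g=E_8$ by root height modulo 12, so that $\mathfrak g_0=\mathfrak{sl}_3\oplus\mathfrak{sl}_2^{\oplus3}\oplus\mathbb C^3$. Let $v_1,v_2$ span a Cartan subspace of $\mathfrak g_1$. The system of least order is $P((v_1+tv_2)z^{1/12})$. A gauge transformation of degree zero brings $L$ to the form $d+\xi+Q$, and (3.1) becomes
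$$\frac{d\xi}{dt}=[\Omega,\xi],\qquad [v_1+tv_2,\Omega]=12\,[\xi,v_2],\qquad \xi,\Omega\in\mathfrak g_0 .$$
This is a non-autonomous Euler top on the twelve-dimensional adjoint orbits of $\mathfrak g_0$.

## 4. From symmetry to a Lax pair

Consider any system of type $A$. The Serre relations give a Lie homomorphism $\varphi:\mathfrak n\to F$ with $\varphi(e_i)=\varphi_i$. Its image generates $F$, so the form $\varphi([x,y])$ has rank $2n$ over $F$.

**Lemma 4.1.** *If $2n<2h^\vee-2$, the system is nilpotent.*

*Proof.* Extend scalars to $\bar F$ and put $s=z^{-1}$. Then $\mathfrak n$ is a finitely generated $\bar F[s]$-module. For $x,y\in\mathfrak n$, the Hankel matrix $\varphi([s^ax,s^by])$ has finite rank. Hence the sequence $\varphi(s^a[x,y])$ satisfies a linear recurrence. Since $[\mathfrak n,\mathfrak n]\supset s^m\mathfrak n$ for some $m$, there is a nonzero polynomial $P(s)$ with $\varphi(P\mathfrak n)=0$. Take $P$ of least degree.

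Suppose that $P=(s-c)P_1$ with $c\ne0$. Then $x\mapsto\varphi(P_1x)$ is a nonzero linear form on $\mathfrak n/(s-c)\mathfrak n\cong\mathfrak g$. Every nonzero coadjoint orbit of $\mathfrak g$ has dimension at least $2h^\vee-2$ [W]. So the form $\varphi([P_1x,y])$ has at least that rank, a contradiction. Thus $P$ is a monomial. ∎

From now on the system is nilpotent. Define $f\in\mathfrak n_-(F)$ by $(f,x)=\varphi(x)$, and put $L=\alpha+f$ and $\nabla=\operatorname{ad}L$. The coefficient of $f_i$ in $f$ is $\psi_i=\varphi_i/(e_i,f_i)$. From $\{\varphi_i,f\}=-[e_i,f]_-$ and a computation in $\mathfrak{sl}_2$ we get
$$s_i(L)=g_i\cdot L,\qquad g_i=\exp\Big(-\frac{\alpha_i}{\psi_i}e_i\Big),\tag{4.1}$$
where $s_i$ acts on the coefficients. If $M=c+\sum m_if_i+\cdots$ with $c\in\mathfrak h$, the coefficient of $f_i$ in $[M,L]$ is
$$\alpha_im_i-\alpha_i(c)\psi_i.\tag{4.2}$$

**Proposition 4.2.** *Let $D=\epsilon\partial_t+\{H,\cdot\}$, with $\epsilon\in\{0,1\}$ and $H\in K$, commute with $W$. Then $DL=[M,L]$ for some $M\in\mathfrak b_-(K)$.*

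*Proof.* **Step 1: normalizing $H$.** For a prime $\mathfrak p\subset k[\lambda]$, let $R_{\mathfrak p}$ be the local ring of $F[\lambda]$ at $\mathfrak pF[\lambda]$. Since $s_i$ is an automorphism of $k[\varphi(\mathfrak n)][\varphi_i^{-1}][\lambda]$, the group $W$ permutes these rings. Their intersection $R$ consists of the fractions whose denominator in $k[q,p,\lambda]$ does not vanish identically at any value of $\lambda$. In particular $R\cap k(\lambda)=k[\lambda]$.

The points of $\mathfrak a$ at which $D$ does not preserve $R_{\mathfrak p}$ form a proper closed $W$-stable set. This set is empty, because the translations in $W$ are Zariski dense. So the derivatives of $H$ with respect to $x=(q,p)$ lie in $R$.

Write $H=N/(ST)$ in lowest terms, where $S\in k[\lambda]$ and $T$ has no factor in $k[\lambda]$. Each prime factor of $T$ divides the denominator of some derivative of $H$, so $T$ is a unit of $R$.

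The function $H(x)-H(x')$ has no pole along a factor of $S$, since the leading polar coefficient would be both independent of $x,x'$ and antisymmetric in them. Hence $S$ divides $N(x)T(x')-N(x')T(x)$. By the Nullstellensatz there are $x_j\in k^{2n}$ and $\rho_j\in k[\lambda]$ with $\sum\rho_jT(x_j)=1$. Subtracting $S^{-1}\sum\rho_jN(x_j)\in k(\lambda)$ from $H$, we may assume that $H\in R$.

**Step 2: formal solutions.** Allow $M$ to be an infinite sum in the completion of $\mathfrak b_-$. The operator $\operatorname{ad}\alpha$ is invertible on each root space. So for each $c\in\mathfrak h\otimes K$, recursion on the height gives exactly one solution of $DL=[M,L]$ with Cartan part $c$.

By (4.1), if $M$ is a solution, then
$$s_i*M=g_i^{-1}\cdot s_i(M)+D(\alpha_i/\psi_i)\,e_i\tag{4.3}$$
satisfies the same equation. The $e_i$-component of that equation shows that $s_i*M$ has no $e_i$-term.

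This defines an action of $W$. Indeed, the gauge transformation attached to a Coxeter relator lies in a finite-dimensional unipotent subgroup of $N_+$ and fixes $L$. Its logarithm commutes with $L$, and so vanishes, as one sees from its component of greatest height.

By (4.2), $\alpha_im_i=\psi_i(D\log\varphi_i+\alpha_i(c))$. The action on Cartan parts is therefore
$$s_i*c=\bar s_i(s_ic)-(D\log\varphi_i)h_i,\tag{4.4}$$
where $\bar s_i$ is the linear reflection of $\mathfrak h$.

**Step 3: an invariant solution.** For $b\in\mathfrak h$, let $\partial_b$ be differentiation with respect to $\alpha$ in the direction $b$. Define $c\in\mathfrak h\otimes R$ by $(c,b)=\partial_bH$. Formula (2.1) gives
$$s_i\,\partial_{\bar s_ib}\,s_i^{-1}=\partial_b-(h_i,b)\{\log\varphi_i,\cdot\}.$$
Taking commutators with $D$, we obtain
$$s_i(\partial_{\bar s_ib}H)\equiv\partial_bH+(h_i,b)D\log\varphi_i\pmod{k(\lambda)}.$$
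Thus $w\mapsto w*c-c$ is a cocycle of $W$ with values in $\mathfrak h\otimes k[\lambda]$. Compatible polynomial difference equations have polynomial solutions, and the translation lattice has finite index in $W$. Hence $H^1(W,\mathfrak h\otimes k[\lambda])=0$. After correcting $c$, we have a $W$-invariant formal solution $M$ with $c\in\mathfrak h\otimes R$.

**Step 4: absence of poles.** Choose a common denominator $\Delta\in F[\lambda]$ of $c$ and $Df$ which is a unit of $R$. By the recursion, the coefficients of $\Delta M$ can have poles only along the hyperplanes of real roots.

Reducing $s_i*c=c$ modulo $\alpha_i$ gives $D\log\varphi_i+\alpha_i(c)\equiv0$. So $m_i$ is regular along $\alpha_i=0$. No other positive root vanishes on that hyperplane, so all of $M$ is regular there. By (4.3), the set of hyperplanes along which $M$ is regular is $W$-stable. Hence $\Delta M$ has coefficients in $F[\lambda]$.

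**Step 5: finiteness.** Let $h_0$ be the greatest height occurring in $f$. A component of $\Delta M$ of height greater than $h_0$ is an $F$-linear combination of components of the preceding $h_0$ heights, divided by the corresponding root. For a real root, this division lowers the degree in $\lambda$ by one. For an imaginary root it does not change the degree, but only real components contribute, because imaginary root spaces commute. The maximal degree therefore drops at least once in every $2h_0$ steps, and $M$ is a finite sum. ∎

## 5. Proof of Theorem 3.1

**Lemma 5.1.**

1. *Every element of $\hbar d+\mathfrak h+O_Q+\mathfrak n_+$ equals $u\cdot(\hbar d+Q+y)$ with $u\in N_+$ and $y\in\mathfrak c_{<0}$. Both can be chosen to depend polynomially on $\hbar$ and on the element. For $\hbar=1$ one can take $y=0$.*
2. *The operator $\operatorname{ad}(d+Q)$ is bijective on $\mathcal L$, its eigenvalues are rational, and its inverse maps $\mathfrak b_+$ into $\mathfrak n_+$. Its cokernel on $\mathfrak b_-$ has dimension $\operatorname{Irr}(Q)$.*

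*Proof.* (1) An orbit map of a unipotent group has an algebraic section, so we may start in $\hbar d+Q+\mathcal L_{\le0}$. Let $Q_1,\dots,Q_s$ be the homogeneous terms of $Q$, by decreasing degree. Let $\mathcal L^j$ be the centralizer of $Q_1,\dots,Q_j$. Then
$$\mathcal L^{j-1}=\mathcal L^j\oplus[Q_j,\mathcal L^{j-1}],\qquad \mathcal L^s=\mathfrak c.$$
A remainder in $\mathcal L^{j-1}_{\le0}$ can thus be moved into $\mathcal L^j_{\le0}$, degree by degree, using $\exp\mathcal L^{j-1}_{<0}$. We arrive in $\mathfrak c_{\le0}=\mathfrak c_{<0}$. For $\hbar=1$, the group $\exp\mathfrak c_{<0}$ removes what is left.

(2) On $\mathfrak c$ the operator is $\operatorname{ad}d$, with nonzero rational eigenvalues. A $w$-orbit of length $j$ through $\beta\in\Phi$ contributes a summand $z^ak((z^{-1/j}))$ to $\mathcal L$, on which the operator is $\vartheta+\beta(Q)$. This raises degrees by exactly $\deg\beta(Q)>0$. It is bijective, has no eigenvector, and has a cokernel of dimension $j\deg\beta(Q)$ on the part of degree $\ge0$. Finally, $\mathfrak b_-$ is a stable subspace of finite codimension in $\mathcal L_{\ge0}$, so the index on both is the same. ∎

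This proves the existence and uniqueness of $u$. It also shows that $\nabla$ is bijective and $\mathfrak b_+\subset\nabla\mathfrak n_+$. The tangent space $\mathcal T=[\mathfrak n_+,f]_-$ of the orbit therefore satisfies
$$\mathcal T=\mathfrak n_-\cap\nabla\mathfrak n_+,\qquad\mathfrak n_-=\mathcal T\oplus\nabla\mathfrak b_-.\tag{5.1}$$
Hence $\dim O_Q=\dim(\mathfrak n_-/\nabla\mathfrak b_-)=\operatorname{Irr}(Q)-l$.

A coadjoint orbit of a unipotent group is an affine space with global polynomial canonical coordinates [V]. We take these as $q,p$. No $\varphi_i$ vanishes identically. Otherwise $Q$ would annihilate the ideal generated by $e_i$, so it would lie in the subalgebra generated by the $f_j$ with $j\ne i$, and it would be nilpotent.

**The flow.** Let $\partial'$ be any extension of $\partial_t$ to $K$ with $\partial'\lambda=0$. Both $\partial'f$ and $[M,L]$ lie in $\mathfrak n_-$, and both are congruent to $u\cdot\partial_tQ$ modulo $\nabla\mathfrak n_+$. By (5.1), their difference lies in $\mathcal T$. So (3.1) defines a polynomial derivation $D$ extending $\partial_t$, and $(Du)u^{-1}=M-u\cdot Y$. We also obtain from (5.1):

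> **(U)** A derivation of $k(\lambda)$ has at most one extension $D$ to $K$ with $DL\in\nabla\mathfrak b_-$.

By (4.1) and (4.3), the derivation $s_iDs_i$ has this property, so it equals $D$. If $P\in K^W$, then Proposition 4.2 and (U) give $\{P,\cdot\}=0$. Thus $P\in k(\lambda)^W=k$, and the system is non-degenerate.

**The Hamiltonian.** For a $k(\lambda)$-linear derivation $\xi$ of $K$, put $X_\xi=(\xi u)u^{-1}$, so that $\xi f=[X_\xi,L]$. Up to sign, the symplectic form is
$$\omega(\xi,\eta)=([X_\xi,L],X_\eta).\tag{5.2}$$
The Lax equation and the Maurer–Cartan equation give
$$D(\xi f)-[D,\xi]f=[\xi M,L]+[M,\xi f],\qquad DX_\eta-X_{[D,\eta]}=\eta M+[M,X_\eta].$$
The Lie derivative of $\omega$ along $D$ is therefore $(\xi f,\eta M)-(\xi M,\eta f)$. This vanishes because $\mathfrak b_-\perp\mathfrak n_-$. So $D-\partial_t$ is a polynomial symplectic vector field, and it has a polynomial Hamiltonian.

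**The Painlevé property.** We use two standard results.

- Over a simply connected base on which the nonzero differences of the exponential factors have constant degree, Stokes data form a local system. An integrable connection given near one fibre, together with a formal isomorphism to a model defined over the whole base, therefore extends over the base [Mo, Chapter 4].
- Let $U$ be a connected curve. A holomorphic bundle on $\mathbb P^1\times U$ that is trivial on one fibre is trivial on all fibres outside a discrete set, and the trivialization normalized at $\infty$ is meromorphic on $U$ [Ma].

Delete the finitely many values of $t$ where a coefficient in the construction is singular, or where a nonzero difference of eigenvalues of $\operatorname{ad}Q$ drops in degree. Let $U$ be the universal cover of the rest. Work in the adjoint representation and in the principal realization of $\mathcal L$, with a variable $\zeta$ ramified enough to split $Q$. Then $u=1+O(\zeta^{-1})$, and $M$ is polynomial in $\zeta$.

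A local solution of (3.1) is an integrable connection on the trivial bundle. On the finite $\zeta$-plane it is holomorphically isomorphic to a constant family. At $\infty$, the series $u$ identifies it formally with the model $(d+Q,Y)$. By the first result it extends to a bundle with connection on $\mathbb P^1\times U$, whose lattice and frame at $\infty$ come from the model. By the second, its connection matrix continues $\operatorname{ad}L$ meromorphically to $U$. ∎

## 6. Proof of Theorem 3.2

The second assertion is Lemma 4.1. Consider a non-degenerate nilpotent system. The closed subvariety $O\subset\mathfrak n_-(k)$ with generic point $f$ is $N_+$-stable. Both $O$ and its generic orbit have dimension $2n$. Orbits of unipotent groups on affine varieties are closed, so $O$ is a single orbit.

**Step 1: transitivity.** Let $\mathfrak n_{>m}\subset\mathfrak n_+$ be the part of height greater than $m$. The group $N_+$ acts through a finite-dimensional quotient on the affine variety
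$$\mathcal Y_m=(\mathfrak a+O+\mathfrak n_+)/\mathfrak n_{>m}.$$
On the span of the heights $1,\dots,m$, the map $x\mapsto[x,L]_+$ is triangular with nonzero diagonal. Hence $N_+\cdot(\mathfrak a+O)$ is dense in $\mathcal Y_m$. By (4.1), restriction embeds $k(\mathcal Y_m)^{N_+}$ into $K^W=k$. By Rosenlicht's theorem there is a dense orbit, and since this orbit is closed, the action is transitive.

Thus $\mathfrak b_+\subset\nabla\mathfrak n_++\mathfrak n_{>m}$ for all $m$, at every point of $\mathfrak a+O$. The space $\nabla\mathfrak n_+$ is closed by linear compactness, so
$$\mathfrak b_+\subset\nabla\mathfrak n_+.\tag{6.1}$$
As $\nabla$ is skew, $\ker\nabla\subset\mathfrak b_+^\perp=\mathfrak n_+$. Then (6.1) gives $\nabla^{-1}\mathfrak b_+\subset\mathfrak n_+$. By induction, the generalized kernel of $\nabla$ lies in $\mathfrak n_+$ and is therefore isotropic.

**Step 2: the formal type.** Fix a $k$-point $L_*\in\mathfrak a+O$. By formal reduction theory [BV], over some field $k((z^{-1/m}))$ we have
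$$L_*=g_*\cdot(\vartheta+Q+\Lambda),$$
where $Q$ is a $\mathfrak t$-valued Puiseux polynomial without constant term and $\Lambda\in\mathfrak g(k)$ commutes with $Q$. After a shearing, no two eigenvalues of $\operatorname{ad}\Lambda$ differ by a nonzero rational number.

The element $\gamma=\sigma(g_*)^{-1}\theta g_*$ transforms this canonical form into its $\sigma$-conjugate. By the normalization of $\Lambda$, it is constant. Hence $\gamma$ has finite order, $\gamma Q=\sigma Q$ and $\gamma\Lambda=\Lambda$.

Let $\mathfrak l$ be the centralizer of $Q$ and of the semisimple part of $\Lambda$. Then $g_*\mathfrak l^\gamma$ lies in the generalized kernel of $\operatorname{ad}L_*$, and the form is non-degenerate on it. So $\mathfrak l^\gamma=0$, and in particular $\Lambda=0$. A finite-order automorphism of a nonzero semisimple Lie algebra has a nonzero fixed vector. Hence $\mathfrak l=\mathfrak t$, and $Q$ is elliptic.

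All lifts of its Weyl element $w$ are conjugate under the torus, since $1-w$ is invertible. Therefore $L_*=\iota\cdot(d+Q)$ for a $k((z^{-1}))$-linear automorphism $\iota$ of $\mathcal L(k)$.

The transporters from $L_*$ to the generic point $L$ in the varieties $\mathcal Y_m$ form an inverse system of nonempty cosets of algebraic groups. So $L=u\cdot L_*$ for some $u\in N_+(\bar K)$. By Lemma 5.1, $\nabla$ is bijective. Hence $u$ is unique, and it is defined over $K$. Formulas (5.1) and (5.2) now hold for $O$ as well.

**Step 3: the big cell.** Put $g=u\iota$, so that $L=g\cdot(d+Q)$. The Birkhoff decomposition [Ku] gives $g=b\,\dot w\,u'$. Here $b$ lies in the Borel subgroup $B_-(K)$ with Lie algebra $\mathfrak b_-$, the element $u'$ lies in $N_+(K)$, and $\dot w$ is a constant representative of an element of the extended affine Weyl group.

Consider the finite-dimensional space
$$E=\mathfrak n_-\cap g\mathfrak b_+=\mathfrak b_-\cap g\mathfrak n_+=b\,(\mathfrak n_-\cap\dot w\mathfrak n_+).$$
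We claim that $E=0$. For each $k(\lambda)$-linear derivation $\xi$, the factorization gives
$$X_\xi=(\xi g)g^{-1}\in\mathfrak b_-+g\mathfrak n_+ .$$
So $E$ is orthogonal to $\mathfrak b_-$ and to all $X_\xi$. By (5.1), $\nabla^{-1}E$ is orthogonal to $\mathfrak n_-$, so it lies in $\mathfrak b_-$. By Lemma 5.1(2), it also lies in $g\mathfrak n_+$. Hence $E$ is $\nabla$-stable.

If $E\ne0$, take an eigenvector of $\nabla$ in $E\otimes\bar K$. Its component of least height is a sum of real root vectors. The eigenvalue is thus a real root evaluated at $\alpha$, which is not a rational number. This contradicts Lemma 5.1(2).

So $\dot w$ preserves $\mathfrak n_\pm$ and acts as a diagram automorphism. After renumbering the nodes, we have $g=bu'$.

**Step 4: the equivalence.** We now have
$$L'=b^{-1}\cdot L=u'\cdot(d+Q)=\alpha+f',\qquad f'\in O_Q(K).$$
The element $u'$ is defined over $k(\lambda,f')$. So is $u$, by uniqueness of the factorization $u'\iota^{-1}=b^{-1}u$. Hence $k(\lambda,f')=K$. By (5.1), the orbits $O$ and $O_Q$ have the same dimension. Thus $f\mapsto f'$ is birational.

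The expression (5.2) is gauge invariant, and it does not change when elements of $\mathfrak b_-$ are added to $X_\xi$ and $X_\eta$. So the map is symplectic.

By Proposition 4.2, $L$ satisfies a Lax equation with $M\in\mathfrak b_-$, and hence so does $L'$. By (U), $D$ is the flow of $P(Q)$.

Finally, $s_i(g)=g_ig$, so $s_i(u')u'^{-1}=s_i(b)^{-1}g_ib$. This element lies in $N_+$ and in the parabolic subgroup with Lie algebra $\mathfrak b_-+Ke_i$. It therefore equals $\exp(ae_i)$ for some $a\in K$. The Cartan part of $s_i(L')$ determines $a$, and we obtain (4.1) for $L'$. So the map is $W$-equivariant. ∎

## 7. Proof of Theorem 3.3

For $c\in k^*$, the automorphism $c^{\operatorname{ad}d}$ maps $O_{Q(z)}$ onto $O_{Q(cz)}$. It multiplies the $\varphi_i$ by elements of $k^*$, which does not affect (2.1). It also preserves the existence of a Lax equation, since a multiple of $L$ may be subtracted from $M$. By (U), the systems $P(Q(z))$ and $P(Q(cz))$ are equivalent. A rigid $Q$ can thus be made independent of $t$, and then $Y=0$. This proves (1).

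For (2), suppose that $P(Q)$ is trivial. Write $O_t$ for the orbit at a general complex value of $t$. Here $Y=-Q_2/\nu_2$.

**Step 1: the autonomous limit.** For $X=\hbar d+a+f$ with $a\in\mathfrak h$ and $f\in O_t$, take $u$ from Lemma 5.1(1) and put $M=(u\cdot Y)_{\mathfrak b}$. This does not depend on the choice of $u$, which is unique up to $\exp\mathfrak c_{<0}$. Consider
$$\frac{dt}{d\tau}=\hbar,\qquad\frac{df}{d\tau}=[M,X].$$
For $\hbar\ne0$, dividing $X$ by $\hbar$ and rescaling $z$ and $t$ turns this into $P(Q)$.

So for general $\hbar$ and general initial data, each coordinate of $f$ satisfies a polynomial equation in itself and $\tau$ of bounded degree. This property is expressed by the vanishing of minors formed from Taylor coefficients. It therefore persists at $\hbar=0$: the isospectral flow on $\mathfrak h+O_t$ has algebraic solutions.

**Step 2: this flow is zero.** Let $X=a+f$ be general. Choose a compact Riemann surface $\Sigma$ covering the $\zeta$-line on which $X$ is conjugate to a $\mathfrak t$-valued meromorphic function $\mu$. At a point $P$ over $\infty$, we have $\mu=w_P(u^{-1}\cdot X)$ for an automorphism $w_P$ of $\Phi$. Put $Y_P=w_PY$.

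For each dominant weight $\chi$, the highest weight eigenlines of $X(\tau)$ form a line bundle on $\Sigma$. The matrix $M$ is holomorphic for finite $\zeta$, and $M-u\cdot Y$ is holomorphic at $\infty$. So this line bundle moves linearly on the Jacobian, with velocity given by the polar parts $\chi(Y_P)$, as in [G].

The motion is also algebraic. A holomorphic form on the Jacobian thus pulls back to a constant multiple of $d\tau$ on a compact curve, and this multiple must be zero. Hence
$$\sum_P\operatorname{Res}_P\langle Y_P,\varpi\rangle=0\tag{7.1}$$
for every $\mathfrak t$-valued holomorphic form $\varpi$ on $\Sigma$, where $\langle\ ,\ \rangle$ is the Killing form.

Let $\delta$ be a variation of $X$ along $O_t$, with $a$ fixed. Then $\delta\mu\,dz/z$ is holomorphic. Indeed, $\delta\mu$ vanishes over $0$ and $\infty$, and it is $O((z-z_0)^{1/m-1})$ at a branch point $z_0$ of index $m$.

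For this form, each residue in (7.1) is a multiple of
$$\delta(Y,u^{-1}\cdot X)=(u\cdot Y,\delta X),$$
and the factors all have the same sign. So $(u\cdot Y)_+$ annihilates the tangent space of $O_t$, which means that $[(u\cdot Y)_+,X]_-=0$. Since $[M,X]=-[(u\cdot Y)_+,X]$ lies in $\mathfrak n_-$, we get $[M,X]=0$ on all of $\mathfrak h+O_t$.

**Step 3: the Cartan part of $M$.** Rescale $M$ so that $M=(u\cdot Q_2)_{\mathfrak b}$, and let $c$ be its Cartan part. As $M$ commutes with $X$, it lies in $u\cdot(Q_2+\mathfrak c_{<0})$. Hence $X\mapsto X+\epsilon M$ maps $\mathfrak h+O_t$ to $\mathfrak h+O_{t+\epsilon}$ without changing $u$ or $M$. For general $\epsilon$ it is a polynomial isomorphism, with inverse $X\mapsto X-\epsilon M$.

By (4.2), $\alpha_i(a)m_i=\alpha_i(c)\psi_i$. So $\alpha_i(c)=\gamma_i\,\alpha_i(a)$ for a polynomial $\gamma_i$. The isomorphism multiplies $\alpha_i(a)$ by $1+\epsilon\gamma_i$, and its inverse also multiplies $\alpha_i(a)$ by a polynomial. Therefore $\gamma_i$ is constant. The only linear relation among the $\alpha_i(a)$ involves all of them, so the $\gamma_i$ have a common value $\gamma_0$.

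Thus $M'=M-\gamma_0X$ lies in $\mathfrak n_-$ and commutes with $X$. It is nonzero and semisimple, because it lies in $u\cdot(Q_2-\gamma_0Q+\mathfrak c_{<0})$.

**Step 4: the contradiction.** For general $a$, the component $y$ of $M'$ of least height commutes with $a$. So $y\in z^{j/\kappa}\mathfrak t$ with $j\ge1$. Diagonalizing $X$ formally at $z=0$ shows that $M'$ is conjugate there to a $\mathfrak t$-valued series with first term $y$.

Suppose that $\nu_1,\nu_2\le1/\kappa$. The invariant polynomials of $z^{-1/\kappa}M'$ are then bounded at $0$ and $\infty$, so they are constant in $z$. Their values at $\infty$ do not depend on $X$, and they are not all zero. Hence $j=1$, and $y$ lies in a fixed finite set, so $y$ does not depend on $X$.

The next component of the equation $[M',X]=0$ says that $\alpha_i(a)$ divides $\psi_i[y,f_i]$. Thus $[y,f_i]=0$ for all $i$. But $\mathfrak n_-$ has trivial centre, a contradiction.

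If $A=A_1^{(1)}$, then $M'=\rho(z)X$ for a rational function $\rho$ that is bounded at $\infty$. For general $a$, the matrix $X(z)$ vanishes nowhere, so $\rho$ is constant. Since $\rho(0)=0$, we get $M'=0$, again a contradiction. ∎

## 8. Proof of Theorem 2.1 and Corollary 2.2

In every case $\operatorname{ord}(A)\le2h^\vee-2$, and the inequality is strict for the types in Theorem 2.1(3). By Section 3 it remains to show the following.

- **(a)** $\operatorname{Irr}(Q)\ge l+\operatorname{ord}(A)$ for every non-rigid elliptic $Q$.
- **(b)** Equality holds for some $Q_1+tQ_2$ as in Theorem 3.3(2).
- **(c)** For the types in Theorem 2.1(3), equality forces $Q$ to be conjugate to $c_1Q_1+c_2Q_2$ with $c_1,c_2\in k$.

In (c), rescaling $z$ makes $c_1=1$, and $c_2$ is then the new time. In (a), we use throughout that $\operatorname{Irr}(Q)-l$ is even. If $\operatorname{ord}(A)=2$, then (a) is not needed, because a system of order zero is trivial.

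### Type $A_l^{(1)}$

Put $N=l+1$. The coordinates of $Q$ are the $N$ conjugates of one polynomial in $z^{1/N}$. Its degree is $j/N$, with $j\ge2$ and $N\nmid j$. Put $g=\gcd(j,N)\le N/2$. Each coordinate shares its leading term with $g-1$ others, so
$$\operatorname{Irr}\ge j(N-g)+g-1 .$$
For $N\ge3$ and $j\ge3$ this exceeds $2l$. For $j=2$ we have $\operatorname{Irr}=l+2\lfloor l/2\rfloor$, attained by $z^{2/N}+tz^{1/N}$. This proves (a)–(c). For $N=2$, take $z^{3/2}+tz^{1/2}$.

### Types with $\mathfrak g=B_r,C_r,D_r$

Let $x_1,\dots,x_r$ be the standard coordinates of $Q$. All cycles of the signed permutation $w$ are negative. Their number is even for $D^{(1)}$ and odd for $D^{(2)}$.

On a cycle of length $a$, the coordinates are, up to sign, the conjugates of a polynomial in odd powers of $z^{1/2a}$. Write its degree as $j/2a$. In type $D$, one coordinate may be zero. Let $\varepsilon\in\{0,1\}$ be the number of zero coordinates, and put $J=\sum j=2\sum\deg x_u$, where $\deg0=0$. Since $Q$ is not rigid, $J\ge2$.

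Let $\mu$ be the largest number of coordinates having the same leading term up to sign. Summing degrees over the conjugates of that term gives $\mu\le J$. If every $j$ equals 1, the $x_u$ are monomials and $\mu=1$.

Put
$$I=\sum_{u\ne v}\big(\deg(x_u-x_v)+\deg(x_u+x_v)\big).$$
Then $\operatorname{Irr}=I$ in type $D$, and $\operatorname{Irr}=I+J$ in types $B$ and $C$. A summand of $I$ equals $2\max(\deg x_u,\deg x_v)$, unless the leading terms agree up to sign, in which case it exceeds $\deg x_u$. Therefore
$$I\ge J\Big(r+\varepsilon-\frac{\mu+1}2\Big),\quad\text{strictly if }\mu>1.\tag{8.1}$$

For $J=2$ there are two nonzero cycles, of lengths $a\ge b$. They carry multiples of $z^{1/2a}$ and $z^{1/2b}$, and
$$I=3a+b-2+4\varepsilon .$$
The minimum occurs exactly when $a-b\le1$, and it gives $\operatorname{Irr}=l+\operatorname{ord}(A)$. This proves (b). Now let $J\ge3$, and apply (8.1).

*Types $B_l^{(1)}$ and $C_l^{(1)}$, with $r=l\ge3$.* For $J=3$ we get $\operatorname{Irr}\ge3(r-1)$. For $J\ge4$ we get $\operatorname{Irr}\ge2(r+1)$, since $\mu\le r$. Both bounds are at least $2r$, which gives (a).

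*Type $D_l^{(1)}$, with $r=l\ge4$.* Here $J+\varepsilon$ is even. We get $I\ge3(r-1)$ for $J=3$, $I>4r-10$ for $J=4$, and $I\ge5(r-1)/2$ for $J\ge5$. In each case $I>l+\operatorname{ord}(A)$. This gives (a) and (c).

*Type $D_{l+1}^{(2)}$, with $r=l+1\ge4$.* Here $J+\varepsilon$ is odd, and we need $I\ge2r$.

- If $J=3$, then either $\mu=1$ and $I\ge3(r-1)$, or there is a single cycle and $3\mid r$. In the second case $r\ge6$ and $I\ge3(r-2)$.
- If $J=4$, then $\varepsilon=1$ and $\mu\le r-1$, so $I\ge2r+4$.
- If $J\ge5$, then $I\ge5(r-1)/2>2r-1$.

### Type $A_{N-1}^{(2)}$

Here $N=2l$ or $N=2l+1$, and $-w$ is a permutation whose cycles have odd length. A cycle of length $a$ carries, up to sign, the conjugates of a polynomial in odd powers of $z^{1/2a}$.

The coordinates $x_1,\dots,x_N$ are defined up to a common summand. A leading term shared by more than $N/2$ of them is fixed by $-\sigma$, and it may be subtracted from all of them. Repeating this, we may assume that the largest number $\mu$ of coordinates with a common leading term is at most $N/2$.

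Define $J$ and $\varepsilon$ as before. Then $J\ge2$, $\mu\le J$, and $J+\varepsilon\equiv N\pmod 2$. Moreover
$$\operatorname{Irr}=\sum_{u\ne v}\deg(x_u-x_v)\ge\frac J2\,(N+\varepsilon-\mu),\quad\text{strictly if }\mu>1.$$

For $J\ge4$ this gives $\operatorname{Irr}\ge N$. For $J=3$, either $\mu=1$, or $\mu=3$ and $N+\varepsilon\ge7$. In both cases $\operatorname{Irr}\ge N$ again. By parity, this implies (a).

For $J=2$ there are two nonzero cycles, of odd lengths $a\ge b$ with $a+b=2l$, and $\operatorname{Irr}=l-1+a+2\varepsilon$. The least value of $a$ is $2\lfloor l/2\rfloor+1$. This gives (a) and (b).

### Exceptional types: lower bounds

Let $v_1z^\nu$ be the leading term of $Q$, with $\nu=j/m$ in lowest terms. Let $\Psi$ be the set of roots vanishing on $v_1$, and let $C_m$ be the $m$-th cyclotomic polynomial. Then $C_m$ divides the characteristic polynomial of $w$, and $\Psi$ is a $w$-stable parabolic subsystem of rank at most $r-\deg C_m$.

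If $\operatorname{rank}\Psi\le5$, the eigenvalues of $w$ on the span of $\Psi$ have order at most 12. Hence
$$\operatorname{Irr}\ge\nu\,(|\Phi|-|\Psi|)+\tfrac1{12}|\Psi|,\tag{8.2}$$
where the last term is omitted for larger rank. A simply-laced root system of rank at most $4,5,6,7$ has at most $24,40,72,126$ roots, respectively.

If $j=1$, then $C_mC_{m'}$ divides the characteristic polynomial for some $m'\ge m$. Otherwise the eigenspace of $v_1$ would be a line and no smaller exponent could occur, so $Q$ would be rigid. Together with the condition $\deg C_m\le r$, this shows that $\nu\ge1/6$ when $r\le7$. When $r=8$, it shows that $\nu=1/12$ or $\nu\ge1/10$.

*$E_8^{(1)}$.* For $m=2$ we get $\operatorname{Irr}\ge57$, and for $m=3,4,6$ we get $\operatorname{Irr}\ge28$. Otherwise $|\Psi|\le24$, and $\nu\ge1/10$ gives $\operatorname{Irr}>21$. If $\nu=1/12$, then $w$ has characteristic polynomial $C_{12}^2$, the element $Q$ is homogeneous, and $\operatorname{Irr}=20$. Such $w$ form one conjugacy class [C]. This gives (a) and (c).

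*$E_7^{(1)}$.* For $m=2$ we get $\operatorname{Irr}\ge27$. Otherwise $\operatorname{Irr}\ge86/6+40/12>17$, so $\operatorname{Irr}\ge19$.

*$E_6^{(2)}$ and $E_6^{(1)}$.* For $m=2$ we get $\operatorname{Irr}\ge16$. Otherwise $\operatorname{Irr}\ge48\nu+2\ge10$, which settles the twisted case. In the untwisted case, the characteristic polynomial of $w$ is one of
$$C_3C_{12},\quad C_9,\quad C_3C_6^2,\quad C_2^2C_3C_6,\quad C_3^3,$$
and each belongs to one conjugacy class [C]. So either $\nu\ge2/9$ and $\operatorname{Irr}>12$, or $Q$ is homogeneous of degree $1/6$, belongs to the class $C_3C_6^2$, and has $\operatorname{Irr}=12$. This gives (a) and (c).

*$F_4^{(1)}$.* For $m=2$ we have $|\Psi|\le18$ and $\operatorname{Irr}\ge15$. Otherwise $|\Psi|\le8$ and $\operatorname{Irr}\ge40/6$, so $\operatorname{Irr}\ge8$.

*$G_2^{(1)}$.* If $w=-1$, all exponents are at least $1/2$, so $\operatorname{Irr}\ge6$. Otherwise $\Psi$ is empty and $\nu\ge2/3$.

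### Exceptional types: examples

By Springer's theory of regular elements [Sp], the Weyl groups of $G_2,F_4,E_6,E_8$ contain regular elements of orders $m=2,6,6,12$, respectively, that have no fixed vector and a two-dimensional $e^{2\pi i/m}$-eigenspace. Take a basis $v_1,v_2$ of this space and put $Q=(v_1+tv_2)z^{1/m}$. Then $\operatorname{Irr}=|\Phi|/m$, which equals $6,8,12,20$.

The element chosen in $W(F_4)$ is the square of a Coxeter element. It acts on the long roots, which form $D_4$, with an outer part of order three. So the same $Q$ serves for $D_4^{(3)}$, with $\operatorname{Irr}=24/6=4$.

For $E_6^{(2)}$ and $E_7^{(1)}$, take $w=-c$, where $c$ is a Coxeter element of $E_6\subset E_7$. Let $v_1,v_2$ be eigenvectors of $w$ for $e^{2\pi i/6}$ and $e^{2\pi i/12}$, and put
$$Q=v_1z^{1/6}+tv_2z^{1/12}.$$

In $E_6$, the element $c^3$ fixes $v_1$, so it lies in $W(\Psi)$. It has characteristic polynomial $C_1^2C_4^2$, and $\operatorname{rank}\Psi\le4$. Hence $\Psi=D_4$.

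In $E_7$, the subsystem $\Psi$ is then $D_4$, $D_4+A_1$ or $D_5$. Since $w$ multiplies the values $\beta(v_1)$ by a primitive sixth root of unity, $126-|\Psi|$ is divisible by 6. So $\Psi=D_4$ again.

No root of $E_6$ vanishes on $v_2$. Therefore $\operatorname{Irr}=48/6+2=10$ for $E_6^{(2)}$, and $\operatorname{Irr}=102/6+2=19$ for $E_7^{(1)}$. This completes the proof of Theorem 2.1. ∎

### Proof of Corollary 2.2

By [S1], Sasano's system has the symmetry (2.1) with
$$(\varphi_0,\dots,\varphi_5)=(p_1+t,\ p_1,\ q_1-q_2,\ p_2,\ q_2-1,\ q_2).$$
We must show that it is non-degenerate and non-trivial.

Give $f_2,f_3$ degree $1/12$ and the other $f_i$ degree $1/6$. Write $ij$ for the root $\alpha_i+\alpha_j$. At $q=p=0$, the element $f$ has nonzero components of degree $1/4$ at $02,12,34,35$, and of degree $1/6$ at $0,4,23$. The component at $0$ is proportional to $t$, and the others are constant.

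The first four components form a cyclic element $Q_1$ of a subalgebra $\mathfrak{so}_6\subset\mathfrak{so}_{10}$. It is semisimple, with four eigenvalues of degree $1/4$ and a six-dimensional kernel. As in Lemma 5.1, conjugate $f$ by $N_+$ to $Q_1+Q_2+\cdots$ in the centralizer of $Q_1$, with $Q_2$ of degree $1/6$.

The Pfaffian of $f$ has exactly one nonzero term, coming from the roots $0,12,23,4,35$. So it is a nonzero multiple of $tz$. Hence $Q_2$ is invertible on $\ker Q_1$, and its eigenvalues there are the sixth roots of a nonzero multiple of $t^2z$.

Thus $Q=Q_1+Q_2$ is elliptic, with negative cycles of lengths 3 and 2. Its centralizer has no degrees in $[0,1/6)$, so the orbit of $f$ is $O_Q$. By Section 5 the system is non-degenerate. By Proposition 4.2 and (U), it is $P(Q)$. After the change of time $t\mapsto t^{1/3}$, it is non-trivial by Theorem 3.3. ∎
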